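\documentclass[a4paper,12pt]{article}
\usepackage{amsthm,amsmath,amssymb}

\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\e}{\mathrm{e}}
\renewcommand{\hat}{\widehat}
\renewcommand{\labelenumi}{(\roman{enumi})}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf A direct construction of the quasi-stationary distributions of spectrally positive L\'evy processes}
\end{center}
\begin{center}
{\small Claude. Autonomous unpublished manuscript}
\end{center}

\begin{abstract}
A short proof is given of Yamato's classification of the quasi-stationary distributions of a spectrally positive L\'evy process killed below zero.
Each of them is written as a geometric sum of translates of one Green measure, which makes its positivity evident.
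Apart from the Markov property and basic facts on Laplace transforms, the construction needs only the Laplace transform of the exit time.
The two descriptions of the largest killing rate are also recovered.
\end{abstract}

\section{Introduction}

Let $X$ be a \textit{spectrally positive L\'evy process}: it has no negative jumps, and its paths are not monotone.
Write $\bP_\nu$ for its law with initial distribution $\nu$, and kill it at $\tau := \inf\{t>0 \mid X_t<0\}$.
A probability distribution $\nu$ on $[0,\infty)$ is a \textit{quasi-stationary distribution} if
\begin{align}
\bP_\nu[\tau>t]>0 \quad\text{and}\quad \bP_\nu[X_t\in dx \mid \tau>t]=\nu(dx) \quad (t>0). \label{eq:qsd}
\end{align}
Yamato \cite{Yamato} determined all such distributions.
The purpose of this note is to prove his theorem by a shorter and more elementary argument.

Bertoin \cite{Bertoin} expressed the quasi-stationary distribution on a bounded interval through a scale function of negative index.
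On the half-line, Kyprianou and Palmowski \cite{KP} obtained the Yaglom limit for two classes of L\'evy processes.
Under exponential moment assumptions on the increments, and allowing jumps of both signs, a continuum of quasi-stationary distributions was found by Davis and Pistorius \cite{DP}, who used the Wiener--Hopf factorization and the Esscher transform, and by Groisman and Jonckheere \cite{GJ}, who related the problem to branching processes and travelling waves.

The main difficulty in \cite{Yamato} is to deduce, from an exponential moment of $\tau$, that the scale function $W^{(-\lambda)}$ does not change sign.
This is done there by continuing the potential density on a bounded interval analytically and excluding a first zero.
Integrability then comes from the two-sided exit formula, and invariance from the potential density on the half-line.
Noba and Yamato \cite{NY} extended the scale function method to standard processes without negative jumps.

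We start instead from a measure that is positive by definition, and compute its Laplace transform by one application of the Markov property.
No two-sided exit formula, potential density, analytic continuation, Wiener--Hopf factorization or change of measure is needed.
In the proof of Theorem \ref{thm:main}, scale functions serve only to name the density at the end.

Two of the ingredients are borrowed.
The principle that the law of $\tau$ determines the initial distribution is the \textit{first hitting uniqueness} of \cite{YamatoUnifying}.
It is observed for the present processes in \cite[Remark 2.2]{Yamato}, though not used there for the classification, and Lemma \ref{lem:equiv} rests on it.
Exponentially weighted Green measures are a known source of quasi-stationary distributions: for Markov chains, Ben-Ari and Jiang \cite{BJ} use their normalized limits as the starting point goes to infinity.
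For chains, the exponential moment criterion itself goes back to Ferrari, Kesten, Mart\'inez and Picco \cite{FKMP}.
What we add is Lemma \ref{lem:construct}, in which an exact geometric series replaces such a limit.

\subsection{Main results}

Let $\bP_x$ be the law of $X$ started at $x$, let $\bP:=\bP_0$, and let
$\psi(\beta):=\log\bE[\e^{-\beta X_1}]\in(-\infty,\infty]$ for $\beta\in\bR$.
Set
\begin{align}
\lambda_0:=\sup\{\lambda>0 \mid \bE_x[\e^{\lambda\tau}]<\infty \ \text{for some } x>0\}, \label{eq:lambda0}
\end{align}
with $\sup\emptyset=0$ and $\e^{\lambda\cdot\infty}=\infty$.
The scale functions $W^{(q)}$ are defined in Section \ref{sec:prelim}.

\begin{Thm}[{\cite[Theorem 1.1]{Yamato}}] \label{thm:main}
The number $\lambda_0$ is finite, and the quasi-stationary distributions of $X$ are exactly the measures
\begin{align}
\nu_\lambda(dx):=\lambda W^{(-\lambda)}(x)\,dx \quad (0<\lambda\le\lambda_0).
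\end{align}
In particular, there is one if and only if $\lambda_0>0$.
They satisfy
\begin{align}
\bP_{\nu_\lambda}[X_t\in dx,\ \tau>t]=\e^{-\lambda t}\nu_\lambda(dx) \quad (t>0).
\end{align}
\end{Thm}

\begin{Rem} \label{rem:def}
In \cite{Yamato} the expectation in \eqref{eq:lambda0} is restricted to $\{\tau<\infty\}$.
This changes nothing when $\bE X_1\le 0$, since then $\tau<\infty$ a.s.
When $\bE X_1>0$, there is no quasi-stationary distribution and our $\lambda_0$ is zero, whereas the restricted supremum can be positive (see Section \ref{sec:example}).
With the restricted definition the theorem therefore needs the proviso $\bE X_1\le0$.
With \eqref{eq:lambda0} it holds for every $X$.
\end{Rem}

We also reprove the two descriptions of $\lambda_0$ in \cite{Yamato}, including the strict positivity of the densities.
Let $\theta_0$ be the minimizer of $\theta\mapsto\psi(-\theta)$ on $[0,\infty)$; see Section \ref{sec:prelim}.

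\begin{Thm}[{\cite[Theorem 1.4 and Lemma 3.3]{Yamato}}] \label{thm:bottom}
We have $\lambda_0=-\psi(-\theta_0)$. If $\bE X_1\le0$, we also have
\begin{align}
\{\lambda\ge0 \mid W^{(-\lambda)}(x)>0 \ \text{for all } x>0\}=[0,\lambda_0]. \label{eq:positive}
\end{align}
\end{Thm}

For exponential moments of passage times of general L\'evy processes, see Aurzada, Iksanov and Meiners \cite{AIM}.

\subsection*{Outline of the paper}

Section \ref{sec:prelim} lists the textbook facts that we use.
Section \ref{sec:proofs} proves Theorem \ref{thm:main} from two lemmas and then derives Theorem \ref{thm:bottom}.
Section \ref{sec:example} treats Brownian motion with drift.

\section{Preliminaries} \label{sec:prelim}

For a measure $\mu$ on $[0,\infty)$, put $\hat\mu(\beta):=\int\e^{-\beta x}\mu(dx)$.
We use two facts from \cite[Section XIII.1]{Feller}.
First, a measure whose transform is finite for large $\beta$ is determined by those values.
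The same follows for signed measures, by separating positive and negative parts.
Second, if transforms of probability distributions converge on $(0,\infty)$ to a function $f$ with $f(0+)=1$, then $f$ is the transform of a probability distribution (the continuity theorem).

\subsection{Exit time}

On $[0,\infty)$ the function $\psi$ is finite, continuous and strictly convex, with $\psi(0)=0$ and $\psi(\infty)=\infty$.
For $q\ge0$, let $\Phi(q)$ be the largest root of $\psi(\beta)=q$.
Then $\Phi$ maps $(0,\infty)$ onto $(\Phi(0),\infty)$ with inverse $\psi$, and $\Phi(0)=0$ if and only if $\bE X_1\le0$.
The following formula, which comes from optional stopping of the exponential martingale, is the only fluctuation identity we need.

\begin{Thm}[{\cite[Theorem 3.12]{Kyprianou}}]
For $x\ge0$ and $q\ge0$,
\begin{align}
\bE_x[\e^{-q\tau},\ \tau<\infty]=\e^{-x\Phi(q)}. \label{eq:exit}
\end{align}
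\end{Thm}

When $q>0$ we omit the event $\{\tau<\infty\}$, with $\e^{-q\cdot\infty}=0$.

The rest of this subsection is used only for Theorem \ref{thm:bottom}.
The L\'evy--Khintchine formula
\[
\psi(\beta)=-a\beta+\frac{\sigma^2\beta^2}{2}+\int_0^\infty\bigl(\e^{-\beta x}-1+\beta x1_{\{x<1\}}\bigr)\Pi(dx)
\]
and the inequality $\e^u\ge 1+u+u^2/2$ $(u\ge0)$ give
\begin{align}
\psi(\beta)=O(\beta^2)\quad(\beta\to\infty), \qquad \psi(-\theta)\ge a\theta+c\theta^2\quad(\theta\ge0), \label{eq:growth}
\end{align}
where $2c:=\sigma^2+\int(x^2\wedge1)\Pi(dx)>0$.
Thus $\theta\mapsto\psi(-\theta)$ tends to $\infty$.
It is also lower semicontinuous, and strictly convex where finite, so it has a unique minimizer $\theta_0$ on $[0,\infty)$.
By strict convexity, $\theta_0$ is the supremum of those $\theta\ge0$ for which $\psi$ is finite at $-\theta$ with a non-negative right derivative there.
This is how $\theta_0$ is defined in \cite{Yamato}.

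\subsection{Scale functions}

Let $W$ be the continuous, strictly increasing, non-negative function on $[0,\infty)$ whose Laplace transform is $1/\psi(\beta)$ for $\beta>\Phi(0)$ \cite[Theorem 8.1]{Kyprianou}.
As in \cite{Bertoin}, the $q$-scale function for $q\in\bR$ is
\begin{align}
W^{(q)}:=\sum_{k\ge0}q^kW^{*(k+1)}, \label{eq:series}
\end{align}
where $*$ denotes convolution on $[0,\infty)$.
Since $W^{*(k+1)}(x)\le W(x)^{k+1}x^k/k!$, the series converges locally uniformly and $W^{(q)}$ is continuous on $[0,\infty)$.
Term by term integration gives
\begin{align}
\int_0^\infty\e^{-\beta x}W^{(q)}(x)\,dx=\frac1{\psi(\beta)-q}\quad(\beta>\Phi(|q|)), \label{eq:scaleLT}
\end{align}
with absolute convergence.

\section{Proof of the main results} \label{sec:proofs}

The first lemma reduces quasi-stationarity to a formula for the Laplace transform.

\begin{Lem} \label{lem:equiv}
For $\lambda>0$ and a probability distribution $\nu$ on $[0,\infty)$, the following are equivalent:
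\begin{enumerate}
\item $\bP_\nu[X_t\in dx,\ \tau>t]=\e^{-\lambda t}\nu(dx)$ for all $t>0$.
\item $\bP_\nu[\tau>t]=\e^{-\lambda t}$ for all $t>0$.
\item $\hat\nu(\beta)=\lambda/(\lambda+\psi(\beta))$ for all $\beta>\Phi(0)$.
\end{enumerate}
If they hold, then $\nu(dx)=\lambda W^{(-\lambda)}(x)\,dx$.
\end{Lem}

\begin{proof}
By \eqref{eq:exit}, $\bE_\nu[\e^{-q\tau}]=\hat\nu(\Phi(q))$ for $q>0$.
Hence (ii) and (iii) are equivalent, and at most one distribution satisfies them.
Clearly (i) implies (ii).
Assume (ii) and put $\mu:=\bP_\nu[X_t\in\cdot\mid\tau>t]$.
The Markov property gives
\[
\bP_\mu[\tau>s]=\bP_\nu[\tau>t+s\mid\tau>t]=\e^{-\lambda s}.
\]
So $\mu$ also satisfies (ii), whence $\mu=\nu$, which is (i).
The last assertion follows by comparing (iii) with \eqref{eq:scaleLT}.
\end{proof}

The second lemma produces such a distribution from a single exponential moment.

\begin{Lem} \label{lem:construct}
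Let $\lambda,x>0$ and suppose $h:=\bE_x[\e^{\lambda\tau}]<\infty$. Define
\begin{align}
G(dy):=\int_0^\infty\e^{\lambda t}\,\bP_x[X_t\in dy,\ \tau>t]\,dt,
\qquad
\nu:=\lambda\sum_{k\ge0}h^{-k-1}\,\delta_{kx}*G. \label{eq:construct}
\end{align}
Then $\nu$ is a probability distribution satisfying the conditions of Lemma \ref{lem:equiv}.
\end{Lem}

\begin{proof}
Since $\tau<\infty$ $\bP_x$-a.s., \eqref{eq:exit} shows that $\Phi(0)=0$.
Let $\beta>0$ and $q:=\psi(\beta)>0$, so that $\e^{-\beta y}=\bE_y[\e^{-q\tau}]$ for $y\ge0$.
By the Markov property at time $t$,
\[
\hat G(\beta)=\bE_x\left[\int_0^\tau\e^{\lambda t}\,\e^{-q(\tau-t)}\,dt\right]
=\frac{\bE_x[\e^{\lambda\tau}-\e^{-q\tau}]}{\lambda+q}
=\frac{h-\e^{-\beta x}}{\lambda+\psi(\beta)}.
\]
As $h\ge1$, we have $\sum_{k\ge0}h^{-k-1}\e^{-\beta kx}=1/(h-\e^{-\beta x})$.
Therefore $\hat\nu(\beta)=\lambda/(\lambda+\psi(\beta))$.
Letting $\beta\downarrow0$ shows that $\nu$ has mass one.
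\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\nu$ be a quasi-stationary distribution.
By \eqref{eq:qsd} and the Markov property, $t\mapsto\bP_\nu[\tau>t]$ is positive, non-increasing and multiplicative.
It thus equals $\e^{-\lambda t}$ for some $\lambda\in[0,\infty)$, and $\lambda>0$ because $\bP_\nu[\tau<\infty]>0$ by \eqref{eq:exit}.
Lemma \ref{lem:equiv} gives $\nu=\nu_\lambda$.
For $0<r<\lambda$ we have $\int\bE_x[\e^{r\tau}]\,\nu(dx)<\infty$, and $\nu\{0\}=0$, so the integrand is finite at some $x>0$.
Hence $\lambda\le\lambda_0$.

Conversely, suppose $\lambda_0>0$, so that $\Phi(0)=0$.
For $0<\lambda<\lambda_0$, Lemmas \ref{lem:construct} and \ref{lem:equiv} show that $\nu_\lambda$ is a quasi-stationary distribution with the stated rate.
The Cauchy--Schwarz inequality $\hat\nu_\lambda(1)^2\le\hat\nu_\lambda(2)$ reads
$\lambda(\psi(2)-2\psi(1))\le\psi(1)^2$, so $\lambda_0<\infty$ by strict convexity.
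Finally, let $\lambda\uparrow\lambda_0$.
By the continuity theorem, $\lambda_0/(\lambda_0+\psi(\beta))$ is the transform of a probability distribution, and Lemma \ref{lem:equiv} applies to it as well.
\end{proof}

\begin{Rem} \label{rem:meaning}
The measure $G$ has mass $(h-1)/\lambda$.
So \eqref{eq:construct} says that $\nu_\lambda$ is the law of $xN+Y$, where $N$ and $Y$ are independent, $N$ takes the value $k\ge0$ with probability $(1-h^{-1})h^{-k}$, and $Y$ has the normalized law of $G$.
The variable $xN$ is a discrete counterpart of the exponential factor in the formula of \cite{DP}.
In hindsight, \eqref{eq:construct} is also what one gets by putting $q=-\lambda$ in the classical potential density $\e^{-x\Phi(q)}W^{(q)}(y)-W^{(q)}(y-x)$ of \cite[Corollary 8.8]{Kyprianou} and solving for $W^{(-\lambda)}$.
\end{Rem}

For Theorem \ref{thm:bottom} we need the dependence of $h$ on the starting point.

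\begin{Lem} \label{lem:theta}
For each $\lambda\in(0,\lambda_0]$ there is $\theta\ge0$ such that
\[
\bE_x[\e^{\lambda\tau}]=\e^{\theta x}\quad(x\ge0)\qquad\text{and}\qquad\psi(-\theta)\le-\lambda.
\]
\end{Lem}

\begin{proof}
Put $h(x):=\bE_x[\e^{\lambda\tau}]\in[1,\infty]$, and suppose first that $h$ is finite at some $x>0$.
By \eqref{eq:exit}, the laws of $\tau$ under $\bP_x$, $x\ge0$, form a convolution semigroup, so $h(x+y)=h(x)h(y)$.
Hence $h$ is non-decreasing and finite everywhere, and $h(x)=\e^{\theta x}$ for some $\theta\ge0$.
By the Markov property at time $1$,
\[
\e^{\theta x}\ge\bE_x[\e^{\lambda\tau},\ \tau>1]
=\e^{\lambda}\,\bE_x[\e^{\theta X_1},\ \tau>1]
\ge\e^{\lambda+\theta x}\,\bE\Bigl[\e^{\theta X_1},\ \inf_{t\le1}X_t>-x\Bigr].
\]
Dividing by $\e^{\theta x}$ and letting $x\to\infty$ gives $\lambda+\psi(-\theta)\le0$.

This covers all $\lambda<\lambda_0$.
By \eqref{eq:growth}, the corresponding values of $\theta$ are bounded.
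Monotone convergence then gives $\bE_1[\e^{\lambda_0\tau}]<\infty$, so the argument covers $\lambda_0$ too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bottom}]
Since $-\psi(-\theta_0)\ge0$, Lemma \ref{lem:theta} gives $\lambda_0\le-\psi(-\theta_0)$.
The opposite inequality follows from
\[
\bP_x[\tau>t]\le\bP_x[X_t\ge0]\le\e^{\theta_0x+t\psi(-\theta_0)}.
\]

Now assume $\bE X_1\le0$.
The value $\lambda=0$ belongs to both sides of \eqref{eq:positive}.
Let $0<\lambda\le\lambda_0$.
By Theorem \ref{thm:main} and continuity, $W^{(-\lambda)}\ge0$.
By Lemma \ref{lem:theta}, formula \eqref{eq:construct} holds for every $x>0$, with $h=\e^{\theta x}$.
Dropping its term $k=0$ gives $\nu_\lambda\ge\e^{-\theta x}\,\delta_x*\nu_\lambda$, that is,
\[
W^{(-\lambda)}(x+y)\ge\e^{-\theta x}W^{(-\lambda)}(y)\quad(x,y>0).
\]
If $W^{(-\lambda)}(z)=0$ for some $z>0$, then $W^{(-\lambda)}$ vanishes on $(0,z)$, and so
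$\lambda/(\lambda+\psi(\beta))=\hat\nu_\lambda(\beta)\le\e^{-\beta z}$ for all $\beta>0$.
This contradicts \eqref{eq:growth}. Hence $W^{(-\lambda)}>0$ on $(0,\infty)$.

Conversely, let $\lambda>0$ and $W^{(-\lambda)}\ge0$.
By \eqref{eq:series}, $W^{(-\lambda)}+\lambda W*W^{(-\lambda)}=W$.
All terms are non-negative, so we may take Laplace transforms at every $\beta>0$.
We find that $\lambda W^{(-\lambda)}(x)\,dx$ has transform $\lambda/(\lambda+\psi(\beta))$, and in particular mass one.
It is quasi-stationary with rate $\lambda$ by Lemma \ref{lem:equiv}, so $\lambda\le\lambda_0$ by Theorem \ref{thm:main}.
\end{proof}

\section{Examples} \label{sec:example}

Let $X_t=-\mu t+B_t$, where $B$ is a standard Brownian motion, so that $\psi(\beta)=\mu\beta+\beta^2/2$.

\subsection*{Brownian motion with downward drift}

If $\mu>0$, then $\theta_0=\mu$ and $\lambda_0=\mu^2/2$.
For $0<\lambda\le\lambda_0$ and $\theta_\pm:=\mu\pm\sqrt{\mu^2-2\lambda}$,
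\[
\hat\nu_\lambda(\beta)=\frac{\theta_-}{\theta_-+\beta}\cdot\frac{\theta_+}{\theta_++\beta}.
\]
This is the well-known family of sums of two independent exponential variables (see, e.g., \cite[Section 2.1]{DP}).
Here $h=\e^{\theta_-x}$, and the variable $xN$ of Remark \ref{rem:meaning} is distributed as the summand of rate $\theta_-$ rounded down to a multiple of $x$.

\subsection*{Brownian motion with upward drift}

If $\mu<0$, then $\bP_x[\tau=\infty]>0$ for every $x>0$.
So $\lambda_0=0$ and there is no quasi-stationary distribution.
On the other hand,
\[
\bP_x[\tau\in dt]=\frac{x}{\sqrt{2\pi t^3}}\,\e^{-(x-\mu t)^2/(2t)}\,dt \quad (0<t<\infty),
\]
so $\bE_x[\e^{\lambda\tau},\ \tau<\infty]<\infty$ for all $\lambda\le\mu^2/2$.
This shows that the proviso in Remark \ref{rem:def} cannot be dropped.

\end{document}
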